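\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The Free Tier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When labels are earned through costly effort and primitives are smooth, pooling the lowest types is known to improve on exact certification. I show that \emph{every} optimal certification scheme, with randomization allowed, lets a positive mass of the lowest types exert no effort. Continuity and monotonicity suffice. When the receiver cares about the posterior mean, I give a sharp lower bound on this mass. It follows from an ironing inequality, and I identify exactly the sender preferences for which that inequality holds. I also find the sharp bound for deterministic labels.
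\end{abstract}

\section{Introduction}

Most ladders have a step that is free. A seller can trade without a badge. A firm can borrow without a rating. A worker can apply without a certificate. Those who stay on this step spend nothing to prove themselves, and what they receive determines how much everyone above them must spend.

\citet{W} models the underlying tradeoff. A designer decides which labels costly actions will earn, and a receiver learns from the labels. Welfare is the value of her information less the effort that the labels provoke. His main result (Theorem 4.1) is that, with smooth primitives, pooling a short interval of the lowest types beats exact certification. This compares two schemes. His results on the optimum itself need further hypotheses, and his labels are deterministic throughout.

I ask whether every optimum must spare the bottom, and how many types it must spare. The designer may use lotteries over labels. Call the set of types who exert no effort the \emph{free tier}.

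Theorem \ref{thm:free} shows that every optimum has a free tier of positive mass. It assumes no differentiability and no convexity, and the receiver's payoff can be any continuous function of her belief. Randomization matters for this generality. In Example \ref{ex:cubic}, exact certification is the unique best deterministic scheme, yet lotteries improve on it. What survives in general is that the lowest types are idle. They need not have a label of their own.

Theorem \ref{thm:size} gives a lower bound on the size of the free tier, and the bound is attained. It is simplest when the sender is paid his expected quality. If the receiver's value $r$ of the posterior mean satisfies $r''\le2\theta$, then the free tier has mass at least the smallest minimizer of
\[
\frac{L(q)}{q}+\theta\,\E[\text{quality}\mid\text{quantile}\le q],
\]
where $L$ is Whitmeyer's mimicry pressure. A receiver with quadratic loss attains this bound. More generally, every distinction that is optimal for some such $r$ is also drawn for the quadratic receiver. The theorem allows nonlinear sender payoffs, including the logarithm, subject to a curvature restriction. Proposition \ref{prop:necessary} shows that this restriction is exactly what the theorem needs.

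I then return to deterministic labels. Under Whitmeyer's hypotheses, every optimal classification has a bottom category (Proposition \ref{prop:det}). Theorem \ref{thm:det} gives the sharp bound on its mass. For a risk-neutral sender and large $\theta$, that bound is of order $1/\theta$, against $1/\sqrt\theta$ when lotteries are available. Finally, Proposition \ref{prop:cost} extends the free tier to nonseparable effort costs.

Several ingredients are borrowed. The model and the cost formula are Whitmeyer's. A free tier at the bottom is familiar from allocation problems that are linear in the allocation, where it is found by ironing.\footnote{The closest result is the free allocation to the lowest types in \citet{ADK}. See also \citet{Myerson}, \citet{HR}, and \citet{Condorelli}.} Ironing also solves rating problems that are linear in the sender's interim payoff, and the quadratic case below is of that kind.\footnote{See \citet{Rayo}, \citet{KMS}, \citet{Corrao}, and \citet{SS}. \citet{Xiao} studies when random ratings help if effort produces quality.} The difficulty here is that welfare is not determined by the interim payoff. I attach multipliers to the incentive constraints, which produces a persuasion problem with type-dependent weights, and use the first-order conditions for such problems.\footnote{These problems are studied by \citet{RS} and \citet{DS}. The first-order conditions are a finite version of those in \citet{KCW}. I also use a covariance identity that is central to \citet{CD}.} The new steps are a way to repair small violations of incentive compatibility, and a proof that the weights can be ironed although the problem is nonlinear.

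\smallskip
\noindent\textbf{Roadmap.} \S\ref{sec:model} sets up the model. \S\ref{sec:free} establishes the free tier and \S\ref{sec:size} bounds its size. \S\ref{sec:det} treats deterministic labels and \S\ref{sec:cost} general costs. Appendix \ref{app} contains the remaining proofs.

\section{The Signaling Environment}\label{sec:model}

A sender privately knows his quantile $Q\sim U[0,1]$. Type $q$ has quality $x(q)$ and pays $a\,s(q)$ for action $a\ge0$.\footnote{In the notation of \citet{W}, $s=S\circ x$.} A receiver sees a label and forms a posterior $\mu$ over types, with mean quality $m$. She obtains $V(\mu)$, and the sender obtains $b(m)$ less his cost. Write $X=[x(0),x(1)]$, let $\bar x=\E[x(Q)]$, and let $m(a,c)$ be the mean quality on $[a,c]$.

\begin{assumption}\label{ass:basic}
The functions $x$ and $b$ are continuous and strictly increasing. The function $s\colon[0,1]\to(0,\infty)$ is continuous and strictly decreasing. The function $V$ is weakly continuous.
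\end{assumption}

I maintain this assumption unless stated otherwise. The designer commits to a menu of tests. Each test specifies a required action and a lottery over labels, and the sender picks one. The receiver sees neither the test nor the action. An equilibrium induces an action schedule $z$ and a \emph{signal} $\pi$, which assigns a lottery over labels to each type. The signal's \emph{prize} and its value to the receiver are
\[
B_\pi(q)=\E[b(m)\mid Q=q]\qquad\text{and}\qquad R(\pi)=\E[V(\mu)].
\]
I drop the subscript when the signal is clear. Incentive compatibility requires
\[
B(q)-z(q)s(q)\ge B(t)-z(t)s(q)\qquad\text{for types }q,t.\tag{IC}\label{eq:IC}
\]
Statements about types hold almost everywhere. Monotone functions are taken right-continuous, with $B(1)=B(1-)$, so $dB$ is a measure on $(0,1)$.

\subsection{Preliminaries}

The \emph{mimicry pressure} is $L(q)=\int_q^1s(t)\,dt/s(q)$. It is continuous, with $L(0)>0$ and $0\le L(q)\le1-q$. Apart from existence, the next lemma is Proposition 3.1 of \citet{W}, applied to the expected prize.

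\begin{lemma}\label{lem:cost}
A signal satisfies \eqref{eq:IC} for some $z\ge0$ if and only if its prize is nondecreasing. The cheapest schedule is then $z^*(q)=\int_{(0,q]}dB/s$, with expected cost $K(B)=\int L\,dB$. Among such signals, welfare
\[
W(\pi)=R(\pi)-K(B_\pi)
\]
attains a maximum $W^*$.
\end{lemma}

Call a signal with a nondecreasing prize \emph{feasible}. Its \emph{boundaries} are the points of $(0,1)$ in the support of $dB$. Its free tier is the initial interval on which $B$ is constant, since that is where $z^*=0$. A \emph{deterministic classification} pools some intervals of types and reveals all other types. These are the signals that \citet{W} allows.

Signals can be \emph{mixed}: toss a coin to decide which signal to use, and include the outcome in the label. Both $B_\pi$ and $R(\pi)$ are affine under mixing.

\section{The Bottom Is Always Free}\label{sec:free}

\begin{theorem}\label{thm:free}
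Every feasible signal whose free tier has mass zero is strictly worse than some other feasible signal. Moreover, there is $\underline c>0$ such that every optimal signal has a free tier of mass at least $\underline c$.
\end{theorem}

Suppose the prize rises by $\Delta$ across $[0,\eta]$. Lifting all these types to the prize of type $\eta$ saves about $L(0)\Delta$, because every higher type can then work less. The designer can lift them by giving them a chance, of order $\Delta$, at a good label. Only a mass of order $\eta\Delta$ is relabeled, so the loss of information should be negligible next to the saving, however small $\Delta$ is.

The obstacle is that relabeling changes what labels mean. This changes the prizes of other types, and may destroy monotonicity. The next lemma shows that a uniformly small violation can be repaired at proportional cost.

\begin{lemma}\label{lem:repair}
There is a constant $A$, depending only on $x$ and $b$, with the following property. Let $\pi$ be any signal, let $\tilde B$ be nondecreasing, and suppose $|B_\pi-\tilde B|\le\delta$. Then mixing $\pi$ with a two-label signal, which receives weight $\tau\le A\delta$, yields a feasible signal with prize
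\[
(1-\tau)\tilde B+\tau B^0,
\]
where $B^0$ is nondecreasing with values in $b(X)$. The two-label signal depends on $q$ only through $B_\pi(q)-\tilde B(q)$ and whether $q\ge1/2$.
\end{lemma}

A menu may attach several lotteries to the zero action. Suppose instead that each action must have a single lottery. This does not lower the supremum of welfare: mixing any feasible signal with a little exact certification makes $z^*$ strictly increasing. So any optimum in this smaller class is also covered by Theorem \ref{thm:free}, and it pools a bottom interval on one lottery.

\section{The Size of the Free Tier}\label{sec:size}

I now let the receiver care about the posterior mean.

\begin{assumption}\label{ass:mod}
The receiver's payoff is $r(m)$, with $r$ continuous. The function $b$ is $C^2$ on $X$ with $b'>0$, and
\[
(x(0)-m)\,b(m)\quad\text{and}\quad(x(1)-m)\,b(m)\quad\text{are concave on }X.\tag{M}\label{eq:M}
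\]
\end{assumption}

Condition \eqref{eq:M} says that $-2/(m-x(0))\le b''/b'\le2/(x(1)-m)$. It holds for affine $b$. When qualities are positive, it holds for every concave $b$ with relative risk aversion at most two.

Call an affine function $g$ a \emph{benchmark} if $\varphi=r+gb$ is concave on $X$. Define
\[
G(q)=\int_0^qg(x(t))\,dt,\qquad N(q)=L(q)-G(q)\ \text{ for }q>0,\qquad N(0)=0.
\]
Note that $N$ jumps up at zero, since $N(0+)=L(0)$. Because $g$ is affine, $\E[g(m)b(m)]=\E[g(x(Q))b(m)]$. Integrating by parts, every feasible signal satisfies
\begin{equation}\label{eq:net}
W(\pi)=\E[\varphi(m)]+N(1)B(1)-\int N\,dB.
\end{equation}
The first term never rewards information, and $N(q)$ is the net price of a boundary at $q$.

\begin{theorem}\label{thm:size}
Suppose Assumption \ref{ass:mod} holds.
\begin{enumerate}
\item[(i)] For every benchmark $g$, all $0\le a<c\le1$, and every feasible $\pi$,
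\begin{equation}\label{eq:iron}
W^*-W(\pi)\ge\int_{(a,c)}\big[N(q)-\max\{N(a),N(c)\}\big]^+\,dB_\pi(q).
\end{equation}
In particular, if $N$ has a first zero $c_g$ in $(0,1]$, then every optimal signal has a free tier of mass at least $c_g$.
\item[(ii)] The bound is attained. Fix $x$, $s$, $b$, and any affine $g$ for which $N\ge0$ and $c_g$ exists. For some $r$, the function $g$ is a benchmark and an optimal signal has a free tier of mass exactly $c_g$.
\end{enumerate}
\end{theorem}

Taking $\pi$ to be exact certification, \eqref{eq:iron} also quantifies Whitmeyer's theorem: the loss is at least $\int_0^{c_g}N\,d(b\circ x)$.

The case in (ii) is the relevant one. Subtracting a positive multiple of $m-x(0)$ from a benchmark gives another benchmark, by \eqref{eq:M}, and raises $N$. So whenever $N$ takes negative values, one can lower $g$ until $N$ just touches zero, which improves the bound. Benchmarks for which $c_g$ exists are available whenever $r$ is $C^2$: take $g(m)=\theta(\bar x-m)$ with $\theta$ large.\footnote{Then $N(1)=0$. The expression $(y-m)b''(m)-2b'(m)$ is affine in $y$, nonpositive at both ends of $X$, and negative at $y=m$. It is therefore negative at $y=\bar x$, for every $m\in X$.}

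The proof replaces the monotonicity constraint by weights on the prizes of different types. I show that the weights can be chosen to cross $g(x(q))$ once, from below. The main step concerns an interval on which the weights follow a benchmark as they cross it. There, an unconstrained designer gives \emph{lower} types weakly higher prizes. At the right weights these prizes must be equal, just as in ordinary ironing.

The restriction on $b$ cannot be weakened.

\begin{proposition}\label{prop:necessary}
Let $b$ be $C^2$ with $b'>0$ on a compact interval $X$, and suppose \eqref{eq:M} fails. There are $C^2$ primitives $x$ (with range $X$), $s$, and $r$, and a benchmark $g$, such that every optimal signal violates \eqref{eq:iron} for $a=0$ and some $c$.
\end{proposition}

For such $b$, Theorem \ref{thm:free} still guarantees a free tier, but I do not have a sharp bound on its size.

\subsection{A risk-neutral sender}

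Let $b(m)=m$ and fix $\theta>0$. Define $\Psi(q)=L(q)+\theta\int_0^qx(t)\,dt$ for $q>0$, and $\Psi(0)=0$. Let $\mathcal D_\theta$ be the set of points in $(0,1)$ at which $\Psi$ equals its convex envelope. Let $c_\theta$ be the smallest minimizer on $(0,1]$ of
\[
\frac{\Psi(q)}q=\frac{L(q)}q+\theta\,m(0,q).
\]

\begin{corollary}\label{cor:quad}
If $r(m)-\theta m^2$ is concave, every boundary of every optimal signal lies in $\mathcal D_\theta$, and the free tier has mass at least $c_\theta$. If $r(m)=\theta m^2$, some optimal signal has boundary set exactly $\mathcal D_\theta$ and a free tier of mass exactly $c_\theta$.
\end{corollary}

Thus $\mathcal D_\theta$ is precisely the set of distinctions that can be optimal for a receiver with curvature at most $2\theta$. No shape restriction on $L$ is needed. If $x'(0)$ exists and is positive, then
\[
c_\theta\sim\sqrt{\frac{2L(0)}{\theta\,x'(0)}}\qquad\text{as }\theta\to\infty.
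\]

\section{Deterministic Labels}\label{sec:det}

Now restrict the designer to deterministic classifications. The free tier is then a single bottom category. The first result applies Whitmeyer's comparison of orders to an arbitrary classification. For exact certification it reduces to his Theorem 4.1 and Proposition 5.1.

\begin{proposition}\label{prop:det}
Let $x$ and $b$ be $C^1$ with $x'(0)b'(x(0))>0$. Let $V$ be bounded and Borel, and require continuity only at the point mass on type $0$. If a deterministic classification has no bottom category of positive mass, then pooling $[0,c]$ strictly raises welfare for each sufficiently small boundary $c$. Hence every optimal deterministic classification has a bottom category of positive mass.
\end{proposition}

There is again a sharp bound. Let $\Gamma(q)=\int_0^q(\bar x-x(t))\,dt$, and let $d_\theta$ be the first point of $(0,1]$ at which $L=\theta\Gamma$.

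\begin{theorem}\label{thm:det}
Suppose Assumption \ref{ass:mod} holds and $\theta(\bar x-m)$ is a benchmark. Every boundary $d$ of an optimal deterministic classification satisfies $L(d)\le\theta\Gamma(d)$. In particular, the bottom category has mass at least $d_\theta$. For all $x$, $s$, $b$, and $\theta$, this bound is attained for some $r$ that admits this benchmark.
\end{theorem}

As $\theta\to\infty$, $d_\theta\sim L(0)/[\theta(\bar x-x(0))]$. For a risk-neutral sender, Theorem \ref{thm:det} and Corollary \ref{cor:quad} cover the same receivers. So the smallest possible free tier is of order $1/\theta$ without lotteries and $1/\sqrt\theta$ with them.

Theorem \ref{thm:free}, unlike Proposition \ref{prop:det}, allows $b'(x(0))=0$. The difference is real.

\begin{example}\label{ex:cubic}
Let $x(q)=q$, $s(q)=2-q$, $b(m)=m^3$, and $r(m)=\theta m^2$. Let $W^F$ be welfare under exact certification. For a feasible signal, put $D=\E[(Q-m)^2]$. Integration by parts gives
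\[
W(\pi)-W^F=-\theta D+L(0)B(0)+\E\big[L'(Q)(b(m)-b(Q))\big].
\]
The last integrand differs from $L'(m)b'(m)(m-Q)$, which has mean zero, by at most $C(Q-m)^2$ for a constant $C$. Hence $W(\pi)-W^F\le L(0)B(0)-(\theta-C)D$.

If $[0,c]$ receives a single label that no other type receives, then $B(0)=c^3/8$ and $D\ge c^3/12$. If a deterministic classification has no bottom category, then $B(0)=0$. So for $\theta>C+3L(0)/2$, exact certification beats every other deterministic classification, and every signal that gives a bottom interval a label of its own. By Theorem \ref{thm:free}, it is still not optimal. Every optimum has a free tier, but none is deterministic and none gives that tier its own label.
\end{example}

\section{Beyond Linear Costs}\label{sec:cost}

Let action $a$ cost type $q$ an amount $C(a,q)$. Suppose $C$ is $C^2$, $C(0,q)=0$, and $C(a,q)\to\infty$ as $a\to\infty$. Suppose also that, for some $\kappa$,
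\[
0<-C_{aq}(a,q)\le\kappa\,C_a(a,q)\qquad\text{for all }a>0.
\]
This is single crossing, with a bound on how fast marginal cost falls in type.

\begin{proposition}\label{prop:cost}
With these costs, every incentive-compatible scheme in which almost all types take a positive action is strictly worse than some other incentive-compatible scheme.
\end{proposition}

\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:cost}}

For $q<t$, \eqref{eq:IC} reads
\[
s(t)[z(t)-z(q)]\le B(t)-B(q)\le s(q)[z(t)-z(q)].
\]
Since $s(q)>s(t)>0$, both $z$ and $B$ are nondecreasing. Summing along partitions of vanishing mesh gives $dz=dB/s$, so $z\ge z^*$. Conversely, $z^*$ satisfies both inequalities whenever $B$ is nondecreasing. Fubini's theorem gives $\int z^*s\,dq=\int L\,dB$.

For existence, identify a signal with the distribution $\nu$ of its posterior. The distributions with uniform barycenter form a weakly compact set, on which $R$ is continuous. The prize is determined by
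\[
\int fB\,dq=\int b(m(\mu))\Big(\int f\,d\mu\Big)\,\nu(d\mu)\qquad\text{for continuous }f,
\]
and the right side is continuous in $\nu$. Take a maximizing sequence. By Helly's theorem, along a subsequence $\nu_k\to\nu$ and $B_k\to B$ almost everywhere, with $B$ nondecreasing. Then $B$ is the prize of $\nu$. Since $dB_k\to dB$ vaguely on $(0,1)$ and $L\ge0$ is continuous, $K(B)\le\liminf K(B_k)$. So $\nu$ is optimal. \qed

\subsection{Proof of Lemma \ref{lem:repair}}

Let $\xi=\Cov(\mathbf 1_{Q\ge1/2},x(Q))>0$. Choose $\epsilon\in(0,1/4]$ with $\epsilon\,\E|x(Q)-\bar x|\le\xi/4$. Put $e=B_\pi-\tilde B$. The two-label signal gives type $q$ the high label with probability
\[
p(q)=\tfrac14+\tfrac12\mathbf 1_{q\ge1/2}-\epsilon\,e(q)/\delta\in[0,1].
\]
Then $\Cov(p(Q),x(Q))\ge\xi/4$. With $\bar p=\E[p(Q)]$, the two posterior means satisfy
\[
m_H-m_L=\frac{\Cov(p(Q),x(Q))}{\bar p(1-\bar p)}\ge\xi.
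\]
So $\beta=b(m_H)-b(m_L)$ is at least a constant $\beta_0>0$ that depends only on $x$ and $b$. The prize of this signal is $B^0-\beta\epsilon e/\delta$, where $B^0=b(m_L)+\beta(\frac14+\frac12\mathbf 1_{q\ge1/2})$. Give it weight $\tau=\delta/(\delta+\beta\epsilon)$. The terms in $e$ cancel, and $\tau\le\delta/(\beta_0\epsilon)$. \qed

\subsection{Proof of Theorem \ref{thm:free}}

For a nondecreasing $B$, let $B^\eta=\max\{B,B(\eta)\}$. The first assertion uses only two properties of $K$. There are $\kappa_1,\kappa_2>0$ such that, for nondecreasing $B,B^0$ with values in $b(X)$ and all small $\eta$,
\begin{align}
K(B)-K(B^\eta)&\ge\kappa_1[B(\eta)-B(0)],\label{eq:K1}\\
K((1-\tau)B+\tau B^0)&\le K(B)+\kappa_2\tau.\label{eq:K2}
\end{align}
Both follow from $K(B)=\int L\,dB$. Since $V$ is bounded, \eqref{eq:K2} gives a constant $A'$ such that the signal produced by Lemma \ref{lem:repair} has welfare at least $R(\pi)-K(\tilde B)-A'\delta$, whenever $\tilde B$ has values in $b(X)$.

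Let $\pi$ be feasible with prize $B$, and suppose $\Delta_\eta=B(\eta)-B(0)>0$ for all $\eta>0$. By right-continuity, $\Delta_\eta\to0$ as $\eta\to0$. Define $h>0$ by $4h=\int B\,dq-B(0)$. Fix $\delta\in(0,h)$ with $2(1+A')\delta<\kappa_1h$.

\emph{Step 1: finitely many labels.} The space of posteriors is compact, and each point has a closed convex neighborhood on which $V$ and $b(m)$ vary by at most $\delta$. Partition the space into finitely many Borel cells, each inside such a neighborhood. Let $\pi_1$ report only the cell of the posterior under $\pi$, and discard null cells. The posterior given a cell lies in the corresponding neighborhood. Therefore
\[
|B_{\pi_1}-B|\le\delta\qquad\text{and}\qquad R(\pi_1)\ge R(\pi)-\delta.
\]
The average prize under $\pi_1$ is at least $B(0)+3h$. So some label $y^*$ is worth $b^*\ge B(0)+3h$ to the sender.

\emph{Step 2: lifting the bottom.} Take $\eta$ with $\Delta_\eta\le h$. For $q\le\eta$ we have $b^*-B_{\pi_1}(q)\ge h$. Let $\pi_2$ send such a type to $y^*$ with probability
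\[
\frac{h}{b^*-B_{\pi_1}(q)}\cdot\frac{B(\eta)-B(q)}{\Delta_\eta}\in[0,1],
\]
and otherwise follow $\pi_1$. At unchanged posteriors, this adds $h(B^\eta-B)/\Delta_\eta$ to the prize. At most mass $\eta$ is moved among finitely many labels of positive probability, and these labels do not depend on $\eta$. So for small $\eta$, the value $R$ and the worth of each label change by at most $\delta$. Hence
\[
\big|B_{\pi_2}-B-h(B^\eta-B)/\Delta_\eta\big|\le2\delta\qquad\text{and}\qquad R(\pi_2)\ge R(\pi)-2\delta.
\]

\emph{Step 3: mixing and repair.} Mix $\pi$ with $\pi_2$, giving the latter weight $\omega=\Delta_\eta/h$. The resulting prize is within $2\delta\omega$ of $B^\eta$, and the receiver loses at most $2\delta\omega$. Apply Lemma \ref{lem:repair} with $\tilde B=B^\eta$. By \eqref{eq:K1}, this yields a feasible signal with welfare at least
\[
W(\pi)+\omega\,[\kappa_1h-2(1+A')\delta]>W(\pi).
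\]

Finally, suppose optimal signals $\pi^k$ had free tiers with masses tending to zero. Mix them with weights $2^{-k}$. Since $W$ is affine, the mixture is optimal. Its prize is constant on no initial interval, which contradicts the first assertion. \qed

\subsection{Proof of Theorem \ref{thm:size}}

I begin with two lemmas on finitely many types.

\begin{lemma}\label{lem:flat}
Consider $n$ equally likely types with qualities $x_1<\dots<x_n$ in $X$. Let $\psi$ be $C^1$ and strictly concave, and let $J$ be a set of consecutive types. Let $v\in\mathbb R^n$ be negative to the left of $J$, zero on $J$, and positive to the right of $J$. If a signal with finitely many labels maximizes $\E[\psi(m)+v_ib(m)]$ over all signals, then its prize is nonincreasing on $J$.
\end{lemma}

\begin{proof}
For a probability vector $u$, let $F(u)=\psi(u\cdot x)+(u\cdot v)\,b(u\cdot x)$. The optimal value is the concave envelope of $F$ at the prior \citep{KG}. A supporting hyperplane there gives $P\in\mathbb R^n$ with $P\cdot u\ge F(u)$ for all $u$, and equality at each posterior that the signal uses. To such a posterior $p$ associate
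\[
m=p\cdot x,\qquad \bar v=p\cdot v,\qquad \lambda=\psi'(m)+\bar v\,b'(m),\qquad \ell(y)=\psi(m)+\lambda(y-m).
\]
Differentiating $P\cdot u-F(u)$ at $p$ toward the $k$th vertex gives
\begin{equation}\label{eq:foc}
P_k\ge\ell(x_k)+v_kb(m).
\end{equation}
Both sides have the same average under $p$, so equality holds when $p_k>0$.

Call $y$ an \emph{anchor} of $p$ if $y=u\cdot x$ for a probability vector $u$ with $u\cdot v=0$ whose support lies in that of $p$. Then $\ell(y)=P\cdot u$. Consequently, at an anchor, $\ell$ lies weakly above $\psi$ and, by \eqref{eq:foc}, weakly above the line of every other posterior used.

If $p$ charges some $j\in J$ and $\bar v>0$, then $p$ has an anchor below $m$. Indeed, if $x_j<m$, take $x_j$. Otherwise, $p$ charges a type with positive weight, whose quality exceeds $x_j\ge m$. So $p$ also charges a type $k$ with $x_k<m\le x_j$, and $v_k\le0$. A mixture of $p$ and the point mass at $k$ has weight zero and mean below $m$. Symmetrically, if $p$ charges $J$ and $\bar v<0$, then $p$ has an anchor above $m$.

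Now let $p^1$ and $p^2$ be posteriors used by the signal that both charge $J$. I claim that
\begin{equation}\label{eq:slopes}
m_1<m_2\quad\Longrightarrow\quad\lambda_1>\lambda_2.
\end{equation}
Suppose $m_1<m_2$ and $\lambda_1\le\lambda_2$, so that $\ell_2-\ell_1$ is nondecreasing.

\emph{Case 1: $\bar v_1\ge0$.} Then $\lambda_1\ge\psi'(m_1)$, so $\ell_1(m_2)>\psi(m_2)=\ell_2(m_2)$. Averaging \eqref{eq:foc} for $p^1$ under $p^2$ gives
\[
\bar v_2[b(m_2)-b(m_1)]\ge\ell_1(m_2)-\psi(m_2)>0.
\]
So $\bar v_2>0$, and $p^2$ has an anchor below $m_2$. But $\ell_2<\ell_1$ there, a contradiction.

\emph{Case 2: $\bar v_2\le0$.} In the same way, $\ell_2(m_1)>\psi(m_1)=\ell_1(m_1)$ and $\bar v_1<0$. So $p^1$ has an anchor above $m_1$. But $\ell_1<\ell_2$ there, a contradiction.

\emph{Case 3: $\bar v_1<0<\bar v_2$.} Take anchors $y_1>m_1$ of $p^1$ and $y_2<m_2$ of $p^2$. If $y_1\le y_2$, strict concavity gives the contradiction
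\[
\lambda_1\ge\frac{\psi(y_1)-\psi(m_1)}{y_1-m_1}>\frac{\psi(m_2)-\psi(y_2)}{m_2-y_2}\ge\lambda_2.
\]
If $y_2<y_1$, then $\ell_2-\ell_1$ is nonnegative at $y_2$ and nonpositive at $y_1$, so $\ell_1=\ell_2$. This line is the chord of $\psi$ through $m_1$ and $m_2$, and lies strictly below $\psi$ between them. The interval $[y_2,y_1]$ meets $(m_1,m_2)$. Mixing the vectors that define the two anchors thus gives $u$ with $u\cdot v=0$ and $P\cdot u=\ell_1(u\cdot x)<\psi(u\cdot x)=F(u)$, a contradiction. This proves \eqref{eq:slopes}.

Finally, let $i<j$ be in $J$, with $p^1$ charging $i$ and $p^2$ charging $j$. Then $x_i$ is an anchor of $p^1$ and $x_j$ is an anchor of $p^2$, so $\lambda_1\le\lambda_2$. By \eqref{eq:slopes}, $m_1\ge m_2$. Every label of type $i$ is therefore worth at least as much as every label of type $j$.
\end{proof}

Given a benchmark $g$, define
\begin{equation}\label{eq:family}
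g_t(m)=\begin{cases}g(m)+t\,(x(1)-m),&t\ge0,\\ g(m)+t\,(m-x(0)),&t\le0.\end{cases}
\end{equation}
By \eqref{eq:M}, each $g_t$ is a benchmark, and $r+g_tb$ is strictly concave if $\varphi$ is. For $m$ in the interior of $X$, the map $t\mapsto g_t(m)$ is an increasing homeomorphism of $\mathbb R$.

Divide $[0,1]$ into $n$ equal cells with mean qualities $x_1<\dots<x_n$. A \emph{step signal} gives the same lottery to all types in a cell. Write $B_i$ for its prize on cell $i$.

\begin{lemma}\label{lem:weights}
Suppose $\varphi$ is $C^1$ and strictly concave. There are numbers $Z_i\le L(i/n)$, $0\le i\le n$, with $Z_0=Z_n=0$, such that $Z_i-G(i/n)$ is first nonincreasing and then nondecreasing in $i$, and every feasible step signal satisfies
\[
W^*-W(\pi)\ge\sum_{i=1}^{n-1}[L(i/n)-Z_i](B_{i+1}-B_i).
\]
\end{lemma}

\begin{proof}
For $w\in\mathbb R^n$, put $Z_i=\frac1n\sum_{k\le i}w_k$, and define $t_i$ by $w_i=g_{t_i}(x_i)$. Let $\mathcal W$ be the closed set of $w$ with
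\[
t_1\le\dots\le t_n,\qquad Z_n=0,\qquad Z_i\le L(i/n)\ \text{ for all }i.
\]
It is nonempty: take $t_1=\dots=t_{n-1}$ very negative and let $w_n$ balance the sum. For $w\in\mathcal W$, the increments of $Z_i-G(i/n)$ equal $(w_i-g(x_i))/n$ and have the sign of $t_i$. So this sequence has the required shape.

The pairs $(R,B)$ generated by step signals, feasible or not, form a compact convex set. By Carath\'eodory's theorem, each pair is generated with finitely many labels. For $w\in\mathcal W$, let $U(w)$ be the maximum over this set of
\begin{equation}\label{eq:lag}
R+\frac1n\,w\cdot B=R-\sum_{i=1}^{n-1}Z_i(B_{i+1}-B_i).
\end{equation}
Revealing the cell shows that $U(w)\ge\frac1n\sum_i r(x_i)-\sum_iZ_i[b(x_{i+1})-b(x_i)]$. As the $Z_i$ are bounded above, $U$ has bounded sublevel sets in $\mathcal W$. Being continuous, it has a minimizer $w$.

Call a maximal set of indices with a common value of $t_i$ a \emph{block}. Let $\mathcal W_0$ consist of the $w'$ within a small sup-norm distance of $w$ that satisfy the constraints on partial sums and the following two conditions:
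\[
w_i'\ge w_i\ \text{ unless $i$ is first in its block},\qquad w_i'\le w_i\ \text{ unless $i$ is last in its block}.
\]
This is a compact convex subset of $\mathcal W$ containing $w$. By the minimax theorem, some signal $\pi^\circ$ with finitely many labels attains $U(w)$ and has a prize $B^\circ$ such that $w$ minimizes $w'\cdot B^\circ$ over $\mathcal W_0$.

Consider a block $J$ with common value $t$. Since $g_t$ is affine,
\[
\E[r(m)+w_ib(m)]=\E\big[(r+g_tb)(m)+(w_i-g_t(x_i))\,b(m)\big].
\]
Lemma \ref{lem:flat} applies, so $B^\circ$ is nonincreasing on $J$.

Next, let $i<j$, with $i$ first in its block and $j$ last in its block. Moving a little weight from $i$ to $j$ stays in $\mathcal W_0$, so $B_i^\circ\le B_j^\circ$. Taking $i$ and $j$ in the same block shows that $B^\circ$ is constant on blocks. Taking them in consecutive blocks shows that $B^\circ$ is nondecreasing.

Last, let $i<n$ be last in its block, with $Z_i<L(i/n)$. Moving a little weight from $i+1$ to $i$ stays in $\mathcal W_0$, so $B_i^\circ=B_{i+1}^\circ$.

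Thus $\pi^\circ$ is feasible, and $Z_i=L(i/n)$ wherever its prize rises. It follows that $U(w)=W(\pi^\circ)\le W^*$. For any feasible step signal, \eqref{eq:lag} is at most $U(w)$, which is the asserted inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}(i)]
A continuous concave $\varphi$ is a uniform limit of smooth strictly concave functions. Replacing $\varphi$ by such a function, and $r$ by $\varphi-gb$, leaves $N$ unchanged and changes welfare uniformly little. So assume $\varphi$ is $C^1$ and strictly concave.

Fix a feasible $\pi$ with prize $B$, and let $n$ be even. Let $x^n$ and $B^n$ be the cell averages of $x$ and $B$. Give each type the average of the lotteries that $\pi$ assigns in its cell. The distribution of labels is unchanged. The posterior mean of a label $y$ becomes $\E_\pi[x^n(Q)\mid y]$, so it moves by at most $\|x^n-x\|_\infty\to0$. Hence the receiver's value converges to $R(\pi)$, and the new prize is uniformly within $o(1)$ of the nondecreasing function $B^n$.

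Lemma \ref{lem:repair} now yields feasible step signals $\pi_n$ with $R(\pi_n)\to R(\pi)$ and prizes $(1-\tau_n)B^n+\tau_nB^{0,n}$, where $\tau_n\to0$. We have $B^n\to B$ at both endpoints and at every continuity point. So $dB_{\pi_n}\to dB$ weakly on $[0,1]$, and $W(\pi_n)\to W(\pi)$.

Let $f$ be the integrand in \eqref{eq:iron}, set to zero on the rest of $(0,1)$. It extends continuously to $[0,1]$. Put $a_n=\lfloor na\rfloor/n$ and $c_n=\lceil nc\rceil/n$, and take $Z$ from Lemma \ref{lem:weights}. For $a_n\le i/n\le c_n$, the shape of $Z-G$ gives
\[
Z_i-G(i/n)\le\max\{N(a_n),N(c_n)\}=\max\{N(a),N(c)\}+o(1).
\]
When $a=0$, this uses $Z_0=0=N(0)$. Together with $Z_i\le L(i/n)$, it implies $L(i/n)-Z_i\ge f(i/n)-o(1)$, uniformly in $1\le i<n$. Therefore $W^*-W(\pi_n)\ge\int f\,dB_{\pi_n}-o(1)$. Letting $n\to\infty$ proves \eqref{eq:iron}.

With $a=0$ and $c=c_g$, the integrand is positive on $(0,c_g)$. An optimal signal has no boundary there.
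\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}(ii)]
If $c_g=1$, use part (i) with $r=-gb$. Otherwise let $m_2=m(c_g,1)$. With sup norms on $X$, set
\[
\varphi(m)=-\|g\|\,\|b'\|\,(m-m_2)^+,\qquad r=\varphi-gb,\qquad Z(q)=\big[N(1)-\|g\|(1-q)\big]^+.
\]
Since $L\ge0$, $N\ge0$, and $N(1)=-G(1)$, we have $Z\le N$. Also $Z(0)=0$, $Z(1)=N(1)$, and $0\le Z'\le\|g\|$. By \eqref{eq:net}, every feasible signal satisfies
\[
W(\pi)\le\E[\varphi(m)]+Z(1)B(1)-\int Z\,dB=\E[\varphi(m)+Z'(Q)b(m)]\le N(1)\,b(m_2).
\]
The classification with two categories, split at $c_g$, attains this value because $N(c_g)=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:necessary}}

Write $X=[\alpha_0,\alpha_1]$. As \eqref{eq:M} fails, there is a two-point distribution of $m$ in $X$, with mean $\hat m$, such that
\[
\frac{\E[(\alpha_1-m)b(m)]}{\alpha_1-\hat m}>b(\hat m)\qquad\text{or}\qquad\frac{\E[(m-\alpha_0)b(m)]}{\hat m-\alpha_0}<b(\hat m).
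\]
For the moment let quality be an increasing step function with values $\alpha_0,\alpha_1$ and mean $\hat m$. A two-label signal, constant on each step, induces this distribution of posterior means. Its prize is nondecreasing, and the two ratios above are $B(0)$ and $B(1)$. Keep its label probabilities, and replace the step function by a smooth $x$ with $x'>0$ and range $X$ that is close in $L^1$. This gives a feasible signal $\hat\pi$, with prize $\hat B$, such that
\[
\text{(a) }\ \hat B(0)>b(\bar x)\qquad\text{or}\qquad\text{(b) }\ \hat B(1)<b(\bar x).
\]

Let $N_0$ be smooth and concave on $[0,1]$, with $N_0(0)>0$. Define
\[
L(q)=\theta\Gamma(q)+\epsilon[N_0(q)-qN_0(1)],\qquad g(m)=\theta(\bar x-m)-\epsilon N_0(1),\qquad r=-gb,
\]
with $\epsilon>0$ small and $\theta>0$ chosen so that $L'(1)=-1$. Then $L$ is strictly concave, positive on $[0,1)$, and zero at $1$. The function $s(q)=\exp(-\int_0^q(1+L')/L)$ is smooth, positive, and strictly decreasing. It satisfies $(Ls)'=-s$, so $L$ is its mimicry pressure. Moreover $N=\epsilon N_0$ on $(0,1]$, and \eqref{eq:net} becomes
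\[
W/\epsilon=N_0(1)B(1)-\int N_0\,dB.
\]

If a feasible signal has a free tier of mass at least $c$, then $\Cov(b(m),m)=\Cov(B(Q),x(Q))=O(1-c)$. Hence $\Var(m)=O(1-c)$, and
\begin{equation}\label{eq:near}
B(0)=b(\bar x)+O(1-c),
\end{equation}
with constants depending only on $x$ and $b$.

In case (a), take $N_0=1+\delta(1-q)$, so $W/\epsilon=B(0)-\delta\int(1-q)\,dB$. An optimum obeying \eqref{eq:iron} on $(0,1)$ would have a constant prize, and thus $W/\epsilon=b(\bar x)$. For small $\delta$, the signal $\hat\pi$ does better.

In case (b), take $N_0=\delta(1-q)-q^k$ for an integer $k\ge2$, and let $c_k$ be its zero. An optimum obeying \eqref{eq:iron} on $(0,c_k)$ would have a free tier of mass at least $c_k$. Since $N_0\ge-1$, it would have $W/\epsilon\le-B(0)$, which by \eqref{eq:near} equals $-b(\bar x)+O(1-c_k)$. But
\[
W(\hat\pi)/\epsilon\ge-\hat B(1)-\delta[\hat B(1)-\hat B(0)].
\]
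Fix $\delta$ so that this exceeds $-b(\bar x)$. Since $c_k\to1$ as $k\to\infty$, the signal $\hat\pi$ does better for large $k$. \qed

\subsection{Proof of Corollary \ref{cor:quad}}

For every $\alpha$, $g(m)=\alpha-\theta m$ is a benchmark, with $N(q)=\Psi(q)-\alpha q$. If $q\in(0,1)\setminus\mathcal D_\theta$, then $\Psi(q)$ lies strictly above a chord of $\Psi$ with endpoints $a<q<c$. Let $\alpha$ be its slope. The integrand in \eqref{eq:iron} is positive near $q$, so $q$ is not a boundary of an optimum. The convex envelope $\Psi^*$ is linear on $[0,c_\theta]$ and strictly below $\Psi$ on $(0,c_\theta)$. This gives the bound on the free tier.

For $r=\theta m^2$, the argument is standard ironing. Take $\alpha=0$ in \eqref{eq:net}:
\[
W(\pi)=\Psi(1)B(1)-\int\Psi\,dB\le\int_0^1(\Psi^*)'B\,dq\le\int_0^1(\Psi^*)'x\,dq.
\]
The last inequality holds because $(\Psi^*)'$ is nondecreasing and $\int_0^qB\ge\int_0^qx$, with equality at $q=1$. To see the latter, write $\int_0^qB=\E[x(Q)\Pr(Q\le q\mid\text{label})]$, where the probability lies in $[0,1]$ and has mean $q$. Both inequalities are equalities for the classification that pools each component of $(0,1)\setminus\mathcal D_\theta$ and reveals all other types. \qed

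\subsection{Proof of Proposition \ref{prop:det}}

If there is no bottom category, boundaries accumulate at zero and $B(0)=b(x(0))$. At a boundary $c$ we have $B(c-)\le b(x(c))$, so $dB((0,c))=O(c)$. Pooling $[0,c]$ lowers the cost by
\[
L(c)\big[b(m(0,c))-b(x(0))\big]+\int_{(0,c)}[L(q)-L(c)]\,dB(q)=\tfrac12L(0)b'(x(0))x'(0)\,c+o(c).
\]
The affected labels have total probability $c$, and their posteriors, before and after, are supported in $[0,c]$. So the receiver's value changes by $o(c)$. \qed

\subsection{Proof of Theorem \ref{thm:det}}

Let $g(m)=\theta(\bar x-m)$, so that $N=L-\theta\Gamma$ on $(0,1]$ and $N(0)=N(1)=0$. Let $M(q)$ be the posterior mean of type $q$ under a deterministic classification. Suppose it has a boundary $d$ with $N(d)>0$. Among the boundaries together with $0$ and $1$, let $a<d$ and $c>d$ be the nearest points at which $N\le0$. They exist because $N$ is continuous on $(0,1]$ and positive just above zero.

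With $g_t$ as in \eqref{eq:family}, choose $t$ so that
\[
Y(q)=N(a)+\int_a^q(g_t-g)(x(u))\,du
\]
satisfies $Y(c)=N(c)$. As $g_t-g$ has constant sign, $Y$ is monotone, so $Y\le0$ on $[a,c]$. The part of welfare that depends on the labels in $[a,c]$ is
\[
\int_a^cr(M)\,dq-\mathbf 1_{a>0}L(a)B(a)+L(c)B(c-)-\int_{(a,c)}L\,dB.
\]
The function $G+Y$ has derivative $g_t(x(q))$. It equals $\mathbf 1_{a>0}L(a)$ at $a$ and $L(c)$ at $c$. Integrating by parts, and using that $g_t$ is affine, the expression becomes
\[
\int_a^c(r+g_tb)(M)\,dq-\int_{(a,c)}(N-Y)\,dB.
\]
Pooling $[a,c]$ weakly raises the first term, by Jensen's inequality. It removes the second integral, which is positive because $N>0\ge Y$ at every boundary in $(a,c)$ and $d$ is one. So the classification is not optimal.

For attainment, the case $d_\theta=1$ is immediate. Otherwise write $d=d_\theta$ and $m_2=m(d,1)$, and let $r=-gb-T(m-m_2)^+$. By \eqref{eq:net},
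\[
W=-T\,\E[(M-m_2)^+]-\int N\,dB.
\]
We have $N\ge0$ on $(0,d]$. For $q>d$, the inequalities $L(q)\ge L(d)-(q-d)$ and $L\ge0$ give
\[
-N(q)\le(1+\|g\|)\min\{q-d,1-q\}.
\]
If $q>d$ is a boundary, then $\E[(M-m_2)^+]\ge\int_q^1(x-m_2)$. The right side is strictly concave in $q$ and vanishes at $d$ and $1$. So it is at least a positive constant times $\min\{q-d,1-q\}$.

Hence $-N(q)\le C\,\E[(M-m_2)^+]$ at every boundary, with $C$ independent of $M$. For $T\ge C[b(x(1))-b(x(0))]$, every deterministic classification has $W\le0$. The one with two categories, split at $d$, has $W=0$. \qed

\subsection{Proof of Proposition \ref{prop:cost}}

Define $F(k,q)=-C_q(a,q)$, where $a$ solves $C(a,q)=k$, and set $F=0$ for $k<0$. Then $F$ is continuous, and it is nondecreasing and $\kappa$-Lipschitz in $k$. By single crossing, incentive compatibility makes $z$ and $B$ nondecreasing. By the envelope theorem \citep{MS}, the cost $k(q)=C(z(q),q)$ satisfies
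\begin{equation}\label{eq:env}
k(q)=k(0)+B(q)-B(0)-\int_0^qF(k(t),t)\,dt.
\end{equation}
For any nondecreasing $B$ and any $k(0)$, this equation has a unique solution, by Picard iteration.

Let $k$ and $\tilde k$ be solutions for $B$ and $\tilde B$. Then $F(k,q)-F(\tilde k,q)=\rho(q)(k-\tilde k)$ for some $\rho$ with $0\le\rho\le\kappa$. So for $q_0\le q$,
\begin{equation}\label{eq:compare}
(k-\tilde k)(q)=e^{-\int_{q_0}^q\rho}\,(k-\tilde k)(q_0)+\int_{(q_0,q]}e^{-\int_t^q\rho}\,d(B-\tilde B)(t).
\end{equation}
For fixed $a$, the path $C(a,\cdot)$ solves \eqref{eq:env} with a constant prize. Comparing with these paths shows that a solution with $k(0)\ge0$ is nonnegative and defines a nondecreasing schedule $z$. This schedule is incentive compatible: type $q$'s loss from imitating $t$ is $\int_t^q[C_q(z(t),u)-C_q(z(u),u)]\,du\ge0$.

By \eqref{eq:compare}, the cheapest schedule has $k(0)=0$. It vanishes on any initial interval on which $B$ is constant. Let $K(B)=\int k\,dq$ be its cost. Integrating \eqref{eq:compare} gives
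\[
K(B)-K(\tilde B)=\int L_\rho\,d(B-\tilde B),\qquad\text{where}\quad L_\rho(t)=\int_t^1e^{-\int_t^q\rho}\,dq.
\]
Since $e^{-\kappa}(1-t)\le L_\rho(t)\le1$, both \eqref{eq:K1} and \eqref{eq:K2} hold.

Now take a scheme in which almost all types take a positive action. If its schedule is not the cheapest, switching to the cheapest improves it. Otherwise its prize is constant on no initial interval, and Steps 1--3 in the proof of Theorem \ref{thm:free} improve it. \qed

\begin{thebibliography}{99}
\bibitem[Akbarpour et~al.(2024)]{ADK} Akbarpour, M., P. Dworczak, and S.~D. Kominers (2024). Redistributive allocation mechanisms. \emph{Journal of Political Economy} 132.
\bibitem[Condorelli(2012)]{Condorelli} Condorelli, D. (2012). What money can't buy: Efficient mechanism design with costly signals. \emph{Games and Economic Behavior} 75.
\bibitem[Corrao(2023)]{Corrao} Corrao, R. (2023). Mediation markets: The case of soft information. Working paper, MIT.
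\bibitem[Corrao and Dai(2023)]{CD} Corrao, R. and Y. Dai (2023). The bounds of mediated communication. arXiv:2303.06244.
\bibitem[Doval and Smolin(2024)]{DS} Doval, L. and A. Smolin (2024). Persuasion and welfare. \emph{Journal of Political Economy} 132.
\bibitem[Hartline and Roughgarden(2008)]{HR} Hartline, J.~D. and T. Roughgarden (2008). Optimal mechanism design and money burning. \emph{Proceedings of the 40th ACM Symposium on Theory of Computing}.
\bibitem[Kamenica and Gentzkow(2011)]{KG} Kamenica, E. and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101.
\bibitem[Kleiner et~al.(2021)]{KMS} Kleiner, A., B. Moldovanu, and P. Strack (2021). Extreme points and majorization: Economic applications. \emph{Econometrica} 89.
\bibitem[Kolotilin et~al.(2025)]{KCW} Kolotilin, A., R. Corrao, and A. Wolitzky (2025). Persuasion and matching: Optimal productive transport. \emph{Journal of Political Economy} 133.
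\bibitem[Milgrom and Segal(2002)]{MS} Milgrom, P. and I. Segal (2002). Envelope theorems for arbitrary choice sets. \emph{Econometrica} 70.
\bibitem[Myerson(1981)]{Myerson} Myerson, R.~B. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6.
\bibitem[Rayo(2013)]{Rayo} Rayo, L. (2013). Monopolistic signal provision. \emph{The B.E. Journal of Theoretical Economics} 13.
\bibitem[Rayo and Segal(2010)]{RS} Rayo, L. and I. Segal (2010). Optimal information disclosure. \emph{Journal of Political Economy} 118.
\bibitem[Saeedi and Shourideh(2020)]{SS} Saeedi, M. and A. Shourideh (2020). Optimal rating design. Revised as ``Optimal rating design under moral hazard.'' arXiv:2008.09529.
\bibitem[Whitmeyer(2026)]{W} Whitmeyer, M. (2026). Labels. arXiv:2606.26064.
\bibitem[Xiao(2024)]{Xiao} Xiao, P. (2024). Incentivizing agents through ratings. arXiv:2407.10525.
\end{thebibliography}

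\end{document}
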